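\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}

\title[Variational mean curvature and Brunn--Minkowski]{Optimal power concavity for singular $1$-Laplace problems\\ via the Brunn--Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ solve the Dirichlet problem for $-\Delta_1u=u^{-\gamma}$ in a bounded convex domain $\Omega\subset\R^N$. Gallo, Petitta and Squassina recently proved that $u^\gamma$ is concave, and deduced that $-1/H_\Omega$ is concave, where $H_\Omega$ is the variational mean curvature. We give a short proof which needs no $p$-Laplace approximation, no concavity maximum principle and no regularity theory. Inside the cone over $\Omega$ we take the largest set which fills a prescribed fraction of a small ellipsoid around each of its points. This set is convex by the Brunn--Minkowski inequality, and in the limit its horizontal sections are dilations of the superlevel sets of $u$.
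\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be open, bounded and convex. Given $\lambda>0$, consider the problem
\begin{equation}\label{eq_min}
\min_{F\subset\Omega}J_\lambda(F),\qquad J_\lambda(F):=P(F)-\lambda|F|,
\end{equation}
where $P$ is the perimeter in $\R^N$. Choose a minimizer $\Omega_\lambda$ and identify it with the set of its points of density one (for a convex set, this is the interior). The \emph{variational mean curvature} of $\Omega$ \cite{BGT87,GoMa94} and its \emph{Cheeger constant} are
\[
H_\Omega(x):=-\inf\{\lambda>0\mid x\in\Omega_\lambda\}\quad(x\in\Omega),\qquad
h(\Omega):=\inf_{F\subset\Omega,\ |F|>0}\frac{P(F)}{|F|}.
\]
Convexity of the minimizers and concavity of $H_\Omega$ go back to Alter, Caselles and Chambolle \cite{ACC05} and to Alter and Caselles \cite{AlCa09}. The sharp form of this concavity was found by Gallo, Petitta and Squassina \cite{GPS26} through the singular problem
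\begin{equation}\label{eq_pde}
\begin{cases}
-\Delta_1u=u^{-\gamma}&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Delta_1u=\Div(Du/|Du|)$. For every $\gamma>0$ this problem has a solution in the sense of Definition \ref{def_sol} below \cite[Theorem 3.5]{MAOP25}.

The purpose of this paper is to give an elementary proof of their main result, \cite[Theorem 1.1]{GPS26}. There it is proved for $\gamma\le1$ and afterwards extended to $\gamma>1$; here all exponents are treated together.

\begin{theorem}[\cite{GPS26}]\label{thm_main}
Let $\Omega\subset\R^N$, $N\ge2$, be open, bounded and convex, let $\gamma>0$, and let $u$ be a solution of \eqref{eq_pde}. After modification on a null set, $u^\gamma$ is concave and
\begin{equation}\label{eq_bounds}
\Big(\frac{\dist(x,\partial\Omega)}{N}\Big)^{1/\gamma}\le u(x)\le\Big(\frac1{h(\Omega)}\Big)^{1/\gamma}\qquad\text{for all }x\in\Omega.
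\end{equation}
In particular, $u^\gamma$ and $u$ are locally Lipschitz in $\Omega$.
\end{theorem}

We also recover the geometric consequence, with optimality in every dimension.

\begin{corollary}[\cite{GPS26}]\label{cor_H}
For $\Omega$ as above, $(-H_\Omega)^{-1}$ is concave in $\Omega$. If $\Omega=(0,1)^N$, then $(-H_\Omega)^{-q}$ is not concave for any $q>1$.
\end{corollary}

The idea is as follows. Suppose $0\in\Omega$. A dilation turns \eqref{eq_min} into the minimization of $J_1$ in $\lambda\Omega$, and the sets $\lambda\Omega$ are the horizontal sections of a convex cone $C\subset\R^{N+1}$. The theorem amounts to finding a \emph{convex} subset of $C$ whose sections minimize $J_1$. In place of a bound on the curvature of the sections, we ask that the subset fill almost half of a small flat ellipsoid centred at any of its points. By the Brunn--Minkowski inequality this property passes to convex hulls, so the largest such subset is convex. Its maximality gives a nonlocal Euler--Lagrange inequality, and one integration by parts shows that in the limit the sections are minimizers.

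\begin{remark}[Comparison with the earlier proof]
In \cite{GPS26} the concavity comes from the results of \cite{GaSq25} on $p$-Laplace equations in smooth domains. It is carried through approximations of the domain and of the singular term, and then through the limit $p\to1^+$ studied in \cite{DGS19}. For $N=2$ the authors give a second proof, based on the structure theorem for planar minimizers. They also suggest that the curvature estimates of \cite{AlCa09} might lead to a geometric proof in general.

We use none of these results, and we do not assume that minimizers of \eqref{eq_min} are convex or unique. Our tools are the Brunn--Minkowski inequality, textbook facts on $BV$ functions, and the Green formula on which the definition of solution rests.
\end{remark}

\begin{remark}[Origin of the ingredients]
Our largest set is a stationary state of a thresholding scheme of Merriman--Bence--Osher type \cite{MBO94}, with a forcing term and an obstacle; for thresholding with obstacles see \cite{KrLa25}. That a thresholding step preserves convexity, by inequalities of Brunn--Minkowski type, is known: see Chambolle, Novaga and Ruffini \cite{CNR17}. The use of such inequalities to prove concavity of solutions goes back to Brascamp and Lieb \cite{BrLi76}. The sign function in \eqref{eq_kappa} is a variant of the nonlocal calibrations of Cabr\'e \cite{Cab20} and Pagliari \cite{Pag20}. Lemma \ref{lem_levels} is the usual level set argument for the total variation (compare \cite{ACC05,GoMa94}), and Lemma \ref{lem_quot} is an easy case of the results of \cite{BBM01,Dav02}. Our contribution is the lifting to the cone and the combination of these ideas there.
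\end{remark}

\noindent\emph{Plan of the paper.} Section \ref{sec_prelim} contains the notion of solution and two standard lemmas. In Section \ref{sec_approx} we construct the convex set at a fixed scale $\eps$. In Section \ref{sec_limit} we let $\eps\to0^+$ and prove Theorem \ref{thm_main} and Corollary \ref{cor_H}. Section \ref{sec_further} contains two comments.

\section{Preliminaries}\label{sec_prelim}

\noindent\emph{Notations.} All sets are measurable, $|\cdot|$ is the Lebesgue measure in $\R^N$ or $\R^{N+1}$, and $\omega_N$ is the volume of the unit ball of $\R^N$. For $u\ge0$ we write $T_ku:=\min\{u,k\}$. We use the coarea formula, the lower semicontinuity of the total variation in $L^1$, and the inequality
\[
P(E\cup F)+P(E\cap F)\le P(E)+P(F).
\]
We also use that $|D\phi|(\R^N)=|D\phi|(\Omega)+\int_{\partial\Omega}|\phi|\,d\mathcal H^{N-1}$ when $\phi\in BV(\Omega)$ is extended by zero. See \cite[Chapter 3]{AFP00}.

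\subsection{Solutions and their level sets}

Let $z\in L^\infty(\Omega)^N$ satisfy $|z|\le1$ and $\Div z\in L^1(\Omega)$. We recall the following from \cite{Anz83}. For bounded $\phi\in BV_{\rm loc}(\Omega)$, the distribution $(z,D\phi):=\Div(\phi z)-\phi\Div z$ is a measure with $|(z,D\phi)|\le|D\phi|$. The field $z$ has a normal trace with $|[z,\nu]|\le1$, and
\begin{equation}\label{eq_green}
-\int_\Omega\phi\Div z=\int_\Omega(z,D\phi)-\int_{\partial\Omega}\phi\,[z,\nu]\,d\mathcal H^{N-1}
\qquad\text{for }\phi\in BV(\Omega)\cap L^\infty(\Omega).
\end{equation}

\begin{definition}[\cite{MAOP25,GPS26}]\label{def_sol}
A function $0\le u\in BV_{\rm loc}(\Omega)$ is a \emph{solution} of \eqref{eq_pde} if, for some $z$ as above,
\[
-\Div z=u^{-\gamma},\qquad (z,DT_ku)=|DT_ku|\quad\text{for all }k>0,
\]
and at $\mathcal H^{N-1}$-a.e.\ $x\in\partial\Omega$ either $[z,\nu](x)=-1$ or the mean of $u$ over $\Omega\cap B_r(x)$ tends to $0$ as $r\to0^+$.
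\end{definition}

In particular $u^{-\gamma}\in L^1(\Omega)$ and $0<u<\infty$ a.e.

\begin{lemma}\label{lem_levels}
Let $u$ be a solution, and set $f:=u^{-\gamma}$ and $U_\lambda:=\{x\in\Omega\mid f(x)<\lambda\}$.
\begin{itemize}
\item[(a)] $\int_Ff\le P(F)$ for every $F\subset\Omega$, with equality for $F=U_\lambda$, $0<\lambda\le\infty$.
\item[(b)] For $0<\lambda<\infty$ the set $U_\lambda$ solves \eqref{eq_min}, and every minimizer $F$ satisfies $\{f<\lambda\}\subset F\subset\{f\le\lambda\}$ up to null sets.
\item[(c)] $f\ge h(\Omega)$ a.e.\ in $\Omega$, and $f\le N/\rho$ a.e.\ in every ball $B_\rho(x_0)\subset\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The inequality follows from \eqref{eq_green} with $\phi=\chi_F$. For the equality, take $\zeta_j\in C_c^\infty(\Omega)$ with $0\le\zeta_j\le1$, $\zeta_j\to1$ pointwise and $\|\nabla\zeta_j\|_1$ bounded (mollify the characteristic functions of slightly shrunk copies of $\Omega$). Since
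\[
\int_\Omega\zeta_j\,|DT_ku|=\int_\Omega T_ku\,(f\zeta_j-z\cdot\nabla\zeta_j)\le k\big(\|f\|_1+\|\nabla\zeta_j\|_1\big),
\]
we have $T_ku\in BV(\Omega)$. Then \eqref{eq_green} and Definition \ref{def_sol} give $\int_\Omega f\,T_ku=|DT_ku|(\R^N)$. By the coarea formula this reads
\[
\int_0^k\Big(P(\{u>t\})-\int_{\{u>t\}}f\Big)\,dt=0.
\]
The integrand is non-negative and $k$ is arbitrary, so $P(U_\lambda)=\int_{U_\lambda}f$ for a.e.\ $\lambda$. Any other $\lambda\le\infty$ is an increasing limit of such values, and lower semicontinuity gives $P(U_\lambda)\le\int_{U_\lambda}f$.

(b) By (a), for every $F\subset\Omega$,
\[
J_\lambda(F)\ge\int_F(f-\lambda)\ge\int_{U_\lambda}(f-\lambda)=J_\lambda(U_\lambda).
\]
The second inequality is strict unless the stated inclusions hold.

(c) We have $h(\Omega)|U_\lambda|\le P(U_\lambda)=\int_{U_\lambda}f\le\lambda|U_\lambda|$, so $U_\lambda$ is null for $\lambda<h(\Omega)$. Next let $B=B_\rho(x_0)\subset\Omega$ and $\lambda>N/\rho$. The divergence theorem for the field $(x-x_0)/\rho$ gives $P(E)\ge\frac N\rho|E|$ for $E\subset B$. Hence, by (b),
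\[
\big(\tfrac N\rho-\lambda\big)|B\cap U_\lambda|\le J_\lambda(B\cap U_\lambda)\le J_\lambda(B)+J_\lambda(U_\lambda)-J_\lambda(B\cup U_\lambda)\le J_\lambda(B)=\big(\tfrac N\rho-\lambda\big)|B|.
\]
Thus $|B\setminus U_\lambda|=0$, and we let $\lambda\downarrow N/\rho$.
\end{proof}

\subsection{Difference quotients}

Let $\B$ be the closed unit ball of $\R^{N+1}$, with points $\xi=(y,\tau)\in\R^N\times\R$, and put
\[
c:=\frac12\int_\B|y_1|\,d\xi=\omega_N\int_0^1t(1-t^2)^{N/2}\,dt=\frac{\omega_N}{N+2}.
\]
On $\R^N\times\B$ we consider the measure and the difference quotients
\[
d\mu:=\frac{dx\,d\xi}{2c},\qquad D_\eps\phi(x,\xi):=\frac{\phi(x)-\phi(x+\eps y)}{\eps}.
\]

\begin{lemma}\label{lem_quot}
For every bounded set $F$ we have $\int|D_\eps\chi_F|\,d\mu\le P(F)$. If $\phi\in W^{1,1}(\R^N)$ and $\phi_\eps\to\phi$ in $L^1(\R^N)$ along a sequence $\eps\to0^+$, then $\liminf\int|D_\eps\phi_\eps|\,d\mu\ge\int|\nabla\phi|\,dx$.
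\end{lemma}

\begin{proof}
By rotation invariance, $\int|y\cdot\nabla\phi(x)|\,d\mu=\int|\nabla\phi|\,dx$. For smooth $\phi$ and fixed $y$ we have $\int|D_\eps\phi|\,dx\le\int|y\cdot\nabla\phi|\,dx$, and the first claim follows by mollifying $\chi_F$. In the second, for fixed $y$, $D_\eps\phi_\eps\to-y\cdot\nabla\phi$ in distributions. Hence $\liminf\int|D_\eps\phi_\eps|\,dx\ge\int|y\cdot\nabla\phi|\,dx$, and we apply Fatou's lemma in $\xi$.
\end{proof}

\section{An approximate problem: convexity for \texorpdfstring{$\eps>0$}{epsilon>0}}\label{sec_approx}

After a translation we assume $0\in\Omega$. Let $g(x):=\inf\{s>0\mid x\in s\Omega\}$ be the gauge of $\Omega$, so that $\{g<s\}=s\Omega$. Its epigraph
\[
C:=\{(x,s)\in\R^{N+1}\mid s\ge g(x)\}
\]
is a closed convex cone with $(0,1)$ in its interior. Fix $M>0$ such that $(0,M)+(N+2)\B\subset C$.

We use the Brunn--Minkowski inequality \cite[Theorem 7.1.1]{Sch14} in the following form: for non-empty compact convex sets $K_0,K_1$ and $t\in[0,1]$,
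\begin{equation}\label{eq_BM}
|(1-t)K_0+tK_1|\ge\min\{|K_0|,|K_1|\}.
\end{equation}

\begin{proposition}\label{prop_eps}
For every $\eps\in(0,1]$ there is a convex function $v_\eps:\R^N\to\R$, with $g\le v_\eps\le g+M$, such that the functions
\begin{equation}\label{eq_kappa}
\sigma_\eps(x,\xi):=\sgn\big(v_\eps(x+\eps y)-v_\eps(x)-\eps^2\tau\big),\qquad
\kappa_\eps(x):=\frac1{c\eps}\int_\B\sigma_\eps(x,\xi)\,d\xi
\end{equation}
satisfy
\begin{equation}\label{eq_EL}
\kappa_\eps\le1\quad\text{in }\R^N,\qquad \kappa_\eps=1\quad\text{in }\{v_\eps>g\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $L(y,\tau):=(\eps y,\eps^2\tau)$ and $\alpha:=\frac12(|\B|-c\eps)>0$. For a closed set $A\subset\R^{N+1}$ define
\[
m_A(p):=\big|\{\xi\in\B\mid p+L\xi\in A\}\big|,\qquad p\in\R^{N+1}.
\]
This function increases with $A$. It is continuous in $p$, being the convolution of a bounded function with an integrable one. Call $A$ \emph{thick} if $m_A\ge\alpha$ on $A$. Translates of thick sets are thick.

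\smallskip
\emph{Step 1: a thick ellipsoid.} Let $\rho:=(N+2)/\eps\ge1$. We claim that $A_0:=L(\rho\B)$ is thick. Write a point of $A_0$ as $p=L(te)$, with $|e|=1$ and $0\le t\le\rho$. If $\xi\in\B$ and $\xi\cdot e\le-\frac1{2\rho}$, then
\[
|te+\xi|^2\le t^2-\frac t\rho+1\le\rho^2,
\]
because the middle term is convex in $t$ and equals $1$ at $t=0$ and $\rho^2$ at $t=\rho$. So $p+L\xi\in A_0$. These $\xi$ fill a half-ball minus a slab of width $\frac1{2\rho}$, whence
\[
m_{A_0}(p)\ge\frac{|\B|}2-\frac{\omega_N}{2\rho}=\alpha .
\]
Since $A_0\subset(N+2)\B$ and $C+C\subset C$, every point of $C+(0,M)$ is the centre of a translate of $A_0$ contained in $C$.

\smallskip
\emph{Step 2: the largest thick subset of $C$ is convex.} Let $S$ be the closed convex hull of the union of all thick subsets of $C$. By Step 1,
\begin{equation}\label{eq_sandwich}
C+(0,M)\subset S\subset C.
\end{equation}
As $S$ is convex, the compact convex sets $K_p:=\{\xi\in\B\mid p+L\xi\in S\}$ satisfy
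\[
(1-t)K_p+tK_{p'}\subset K_{(1-t)p+tp'}.
\]
Therefore, by \eqref{eq_BM}, the closed set $S':=\{p\in C\mid m_S(p)\ge\alpha\}$ is convex. It contains every thick $A\subset C$, since $m_S\ge m_A$. Hence $S\subset S'$. In turn this gives $m_{S'}\ge m_S\ge\alpha$ on $S'$, so $S'$ is thick and $S'\subset S$. Thus $S$ is thick and
\begin{equation}\label{eq_fixed}
S=\{p\in C\mid m_S(p)\ge\alpha\}.
\end{equation}

\smallskip
\emph{Step 3: conclusion.} The upward translates of $S$ are thick subsets of $C$, so they lie in $S$. By \eqref{eq_sandwich}, $S$ is therefore the epigraph of a convex function $v_\eps$ with $g\le v_\eps\le g+M$.

Let $p=(x,v_\eps(x))$. Then $p+L\xi\in S$ exactly when $\sigma_\eps(x,\xi)\le0$. For each $y$, the sign vanishes for at most one $\tau$. Hence
\[
c\eps\,\kappa_\eps(x)=|\B|-2m_S(p)\le|\B|-2\alpha=c\eps .
\]
If $v_\eps(x)>g(x)$, the points just below $p$ belong to $C\setminus S$, where $m_S<\alpha$ by \eqref{eq_fixed}. By continuity $m_S(p)=\alpha$, that is, $\kappa_\eps(x)=1$.
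\end{proof}

\section{The limit \texorpdfstring{$\eps\to0^+$}{epsilon to 0}: proof of the main results}\label{sec_limit}

The convex functions $v_\eps$ are locally uniformly bounded, hence locally equi-Lipschitz. Along a sequence $\eps\to0^+$, fixed from now on, they converge locally uniformly to a convex function $v$ with $g\le v\le g+M$. Note that $\{v\le s\}\subset s\overline\Omega$, and that $\partial\Omega$ is a null set.

\begin{proposition}\label{prop_limit}
For every $s>0$ and every $F\subset s\Omega$ we have $J_1(\{v\le s\})\le J_1(F)$.
\end{proposition}

\begin{proof}
The involution $(x,y,\tau)\mapsto(x+\eps y,-y,-\tau)$ preserves $\mu$ and changes the sign of $\sigma_\eps$. This gives the integration by parts formula
\begin{equation}\label{eq_parts}
\int_{\R^N}\kappa_\eps\,\phi\,dx=\int\sigma_\eps\,D_\eps\phi\,d\mu\qquad\text{for }\phi\in L^1(\R^N).
\end{equation}
Fix $\delta\in(0,1)$. Let $\eta$ be equal to $1$ on $(-\infty,s]$, equal to $0$ on $[s+\delta,\infty)$, and affine on $[s,s+\delta]$. The functions $\phi_\eps:=\eta(v_\eps)$ vanish outside $(s+1)\Omega$ and converge uniformly to the Lipschitz function $\phi:=\eta(v)$.

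By \eqref{eq_EL}, $1-\kappa_\eps$ is non-negative and vanishes outside $\{v_\eps=g\}$. On that set $\chi_F\le\phi_\eps$, because $g<s$ in $F$. Together with \eqref{eq_parts} and Lemma \ref{lem_quot}, this yields
\begin{equation}\label{eq_compare}
\int(\kappa_\eps-1)\phi_\eps\,dx\le\int(\kappa_\eps-1)\chi_F\,dx\le P(F)-|F|.
\end{equation}

We now bound the left-hand side from below. Where $|v_\eps(x+\eps y)-v_\eps(x)|>\eps^2$, the function $\sigma_\eps$ is the sign of $v_\eps(x+\eps y)-v_\eps(x)$. There $\sigma_\eps D_\eps\phi_\eps=|D_\eps\phi_\eps|$, since $\eta$ is non-increasing. At all other points $|D_\eps\phi_\eps|\le\eps/\delta$. Moreover $D_\eps\phi_\eps$ vanishes outside a bounded set $Q\subset\R^N\times\B$ independent of $\eps$. So \eqref{eq_parts} and \eqref{eq_compare} give
\begin{equation}\label{eq_error}
\int|D_\eps\phi_\eps|\,d\mu-\frac{2\eps}\delta\,\mu(Q)-\int\phi_\eps\,dx\le J_1(F).
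\end{equation}
Letting $\eps\to0^+$ and using Lemma \ref{lem_quot}, we obtain $\int|\nabla\phi|-\int\phi\le J_1(F)$. Finally $\phi\to\chi_{\{v\le s\}}$ in $L^1$ as $\delta\to0^+$, and the claim follows by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Since $v$ is a supremum of affine functions, $(x,r)\mapsto r\,v(x/r)$ is a supremum of linear functions on $\{r>0\}$. Hence the set
\begin{equation}\label{eq_G}
G:=\{(x,r)\in\Omega\times(0,\infty)\mid r\,v(x/r)\le1\}
\end{equation}
is convex. For $x\in\Omega$, the interval $G^x:=\{r\mid(x,r)\in G\}$ contains all small $r>0$, because $r\,v(x/r)\le g(x)+Mr$ and $g(x)<1$. Thus $w(x):=\sup G^x$ defines a concave function $w:\Omega\to(0,\infty]$.

The section of $G$ at height $r=1/\lambda$ is
\[
E_\lambda:=\Omega\cap\lambda^{-1}\{v\le\lambda\}.
\]
Since $J_1(\lambda F)=\lambda^{N-1}J_\lambda(F)$, Proposition \ref{prop_limit} says that $E_\lambda$ solves \eqref{eq_min}. By Lemma \ref{lem_levels}(b), for every $r>0$,
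\[
\{u^\gamma>r\}\subset E_{1/r}\subset\{u^\gamma\ge r\}\qquad\text{up to null sets}.
\]
By Fubini's theorem, for a.e.\ $x$ the interval $G^x$ differs from $(0,u^\gamma(x))$ by a null set. Hence $u^\gamma=w$ a.e. The function $w$ is finite everywhere: if it were infinite at one point, concavity would make it infinite on all of the open set $\Omega$.

Being concave and positive, $w$ is locally Lipschitz, and so is the representative $u=w^{1/\gamma}$. By continuity, the inequalities of Lemma \ref{lem_levels}(c) hold everywhere for $f=1/w$. Applying them at the centre of the ball $B_\rho(x)$, with $\rho=\dist(x,\partial\Omega)$, we get \eqref{eq_bounds}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_H}]
Take a solution of \eqref{eq_pde} with $\gamma=1$, and let $w$ be its concave representative. Since $w$ is continuous, passing to points of density one in Lemma \ref{lem_levels}(b) gives the pointwise inclusions $\{w>1/\lambda\}\subset\Omega_\lambda\subset\{w\ge1/\lambda\}$. Hence $-H_\Omega=1/w$ everywhere in $\Omega$, which proves the first claim.

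Now let $\Omega=(0,1)^N$, and suppose that $w^q$ is concave for some $q>1$. As $w^q>0$ and $0\in\overline\Omega$, we have $w(sx)\ge s^{1/q}w(x)$ for $s\in(0,1)$. Let $\Sigma:=\{x\in\Omega\mid x_1+\dots+x_N<1\}$. Lemma \ref{lem_levels}(a), applied to $U_\infty=\Omega$ and to $\Omega\setminus s\Sigma$, gives
\[
\frac{N-\sqrt N}{(N-1)!}\,s^{N-1}=P(\Omega)-P(\Omega\setminus s\Sigma)\le\int_{s\Sigma}\frac1w\le s^{N-1/q}\int_\Sigma\frac1w\le s^{N-1/q}P(\Omega).
\]
This fails for small $s$.
\end{proof}

\section{Some further remarks}\label{sec_further}

\begin{remark}[Minkowski sums of minimizers]
The construction of the set $G$ in \eqref{eq_G} does not involve problem \eqref{eq_pde}. Its convexity says that the minimizers $E_\lambda$ are convex and satisfy
\[
tE_{\lambda_1}+(1-t)E_{\lambda_2}\subset E_\lambda,\qquad\frac1\lambda=\frac t{\lambda_1}+\frac{1-t}{\lambda_2},\quad t\in(0,1).
\]
So the existence of convex minimizers \cite{ACC05,AlCa09} and the Minkowski inclusion of \cite{GPS26} for them are obtained at the same time.
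\end{remark}

\begin{remark}[The two scales]
The vertical semi-axis $\eps^2$ of the ellipsoid $L\B$ plays two roles. Because it is positive, $m_S$ is continuous in the vertical direction, so that the equality in \eqref{eq_EL} holds even where $v_\eps$ is flat. Because it is $o(\eps)$, the interaction between different heights contributes only the vanishing error term in \eqref{eq_error}.
\end{remark}

\end{document}
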